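\documentclass[a4paper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
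\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{The border subrank of long products of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the border subrank of the $k$-fold product in a finite-dimensional algebra, using identities that come from the symmetric group. For $n\times n$ matrices we prove the upper bound $O(n+n^2\log\log k/\log k)$. The previous upper bound, the geometric rank, exceeds $n^2/2$ for every $k$. For an arbitrary unital associative algebra we show that the border subrank is eventually equal to the sum of the dimensions of the simple modules, which answers a question of Chang, Gesmundo and Zuiddam. The same method gives the lowest degree of an equation for periodic matrix product states of bond dimension $n$. This degree is $(\frac14+o(1))n^2$ when the length of the ring is superlogarithmic and subexponential in $n$. The constant $\frac14$ comes from the longest increasing subsequence of a random permutation.
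\end{abstract}

\maketitle

\section{Introduction}

How many independent products of $k$ scalars can be extracted, with arbitrarily small error, from a single product of $k$ matrices? For $k=2$ this question goes back to Strassen's work on matrix multiplication. We consider it for large $k$, where it leads to the combinatorics of permutations and has consequences for matrix product states.

\subsection{Mathematical setting}

Let $\CA$ be a nonzero finite-dimensional unital associative algebra over $\C$. The multiplication map
\[
\CA^k\to\CA,\qquad (X_1,\ldots,X_k)\mapsto X_1X_2\cdots X_k
\]
is a tensor of order $k+1$. Its \emph{border subrank}, which we denote by $q_k(\CA)$, is the largest $r$ such that the unit tensor $\langle r\rangle=\sum_{a=1}^r e_a^{\otimes(k+1)}$ is a limit of tensors obtained from it by applying a linear map to each factor. The main example is the matrix algebra $\CA=\Mat_n$. Diagonal matrices show that $q_k(\Mat_n)\geq n$, but one can do much better for short products: $q_2(\Mat_n)=\lceil 3n^2/4\rceil$. The lower bound here is due to Strassen \cite{Str}, and the upper bound to Kopparty, Moshkovitz and Zuiddam \cite{KMZ}.

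The upper bound of \cite{KMZ} is the \emph{geometric rank}. For the $k$-fold product it is the codimension of the variety $\{X_1\cdots X_k=0\}$ in $\Mat_n^k$, and it equals
\begin{equation}\label{eq:GR}
\GR_k(n)=\frac{k+1}{2k}\,n^2+\frac k2\left\{\frac nk\right\}\left(1-\left\{\frac nk\right\}\right)>\frac{n^2}{2},
\end{equation}
where $\{x\}$ is the fractional part of $x$; see \cite[Section 7]{PR} and \cite[Corollary 4.5]{CGZ}. Chang, Gesmundo and Zuiddam \cite{CGZ} placed $q_k(\Mat_n)$ between a quantity of order $n^2/k$ and $\GR_k(n)$. These bounds leave open whether a fixed proportion of $n^2$ survives as $k$ grows. They also observed that $q_k(\CA)$ is non-increasing in $k$, and raised the question of how its stable value is related to other invariants of $\CA$ \cite[Section 2]{CGZ}. We answer both questions.

\subsection{The results}

There are three main results (Theorem~\ref{thm:stable}, Theorem~\ref{thm:main} with Corollary~\ref{cor:explicit}, and Theorem~\ref{thm:degree}).

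Theorem~\ref{thm:stable} identifies the stable value. If the quotient of $\CA$ by its radical is $\Mat_{n_1}\times\cdots\times\Mat_{n_p}$, then
\[
q_k(\CA)=n_1+\cdots+n_p
\]
for all $k$ beyond an explicit threshold. Thus for long products nothing improves on diagonal matrices. The proof uses an identity in a tensor power of $\Mat_n$ whose terms differ only by permutations of the tensor factors. We obtain it by counting dimensions in a group algebra.

Theorem~\ref{thm:main} treats matrices of any size, including $n$ much larger than $k$. It implies that, for every integer $s\geq2$ and all $n$,
\[
q_k(\Mat_n)\leq\max\left\{n,\ \frac{e\,n^2}{s}\right\}\qquad\text{whenever } k\geq s^{2s}.
\]
So $q_k(\Mat_n)=O(n+n^2\log\log k/\log k)$, and the geometric rank overestimates the border subrank by an unbounded factor. The identity just mentioned needs $n+1$ tensor factors, and is of no use when $n$ is large. The main point of the proof is that $s$ factors suffice after a correction. A pigeonhole argument over the ring of formal power series shows that this correction can be made at most positions in the product without changing the coefficient that we need.

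Theorem~\ref{thm:degree} determines asymptotically the lowest degree of a polynomial equation for matrix product states on a long ring. It also explains why the correction is needed: equations of degree below $(\frac14-\epsilon)n^2$ appear only when the length of the ring is exponential in $n$.

We do not determine the rate at which $q_k(\Mat_n)/n^2$ decays. A gap remains between $1/k$ and $\log\log k/\log k$; see Remark~\ref{rem:gap}.

\subsection{Matrix product states in quantum information and complexity theory}\label{sec:mps}

Fix $N\geq1$. A \emph{matrix product state} of bond dimension $n$ on a ring with $k+1$ sites is a tensor $T\in(\C^N)^{\otimes(k+1)}$ of the form
\begin{equation}\label{eq:mps}
T_{a_0,\ldots,a_k}=\tr\left(X_0^{a_0}X_1^{a_1}\cdots X_k^{a_k}\right),\qquad X_j^a\in\Mat_n.
\end{equation}
Upper indices are labels, not powers. These tensors need not form a closed set \cite{LQY}, and we write $\CM_{n,k}$ for the closure. The least $n$ with $T\in\CM_{n,k}$ is the \emph{border bond dimension} of $T$ \cite{CLVW}. In complexity theory it is the border width of a noncommutative trace algebraic branching program \cite{BIMPS}.

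The unit tensor $\langle r\rangle$ is the GHZ state with $r$ levels. For $N\geq r$ it lies in $\CM_{n,k}$ exactly when $q_k(\Mat_n)\geq r$. Ranks of flattenings show that its border bond dimension is at least $\sqrt r$, and geometric rank improves this by a factor of at most $\sqrt2$. Our results give the lower bound $\min\{r,\sqrt{rs/e}\}$ for $k\geq s^{2s}$. They give the exact value $r$ for $k\geq r!\ln r!$, whereas the value is smaller than $r$ for $k<\binom r2$.

\subsection{Related works}

The closest earlier work is \cite{CGZ}. Besides the bounds above, it shows that the stable value is $1$ for local algebras, and that for commutative algebras it is at least the number of local summands. It also uses a polynomial equation to prove that $q_3(\Mat_2)=2$, while the geometric rank is $3$ \cite[Example 4.7]{CGZ}. To our knowledge this, with its consequence for $n=2$ and larger $k$, was the only improvement on \eqref{eq:GR}. Vrana and Christandl \cite{VC} proved that the asymptotic subrank is $n^2$ for every $k$. Hence no bound that also applies to asymptotic subrank can detect the decay proved here.

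Equations of tensor network varieties have been studied for trees \cite{HCSS}, for triangles \cite{BG}, and for translation invariant matrix product states \cite{CMS,DMS,NV}. In the last setting, linear equations come from polynomial and trace identities of matrices. In ours the matrices at different sites are unrelated, so those identities do not apply directly.

Several of our tools are classical. The description of trace identities through the symmetric group is due to Procesi \cite{Pro} and Razmyslov \cite{Raz}. Proving that an identity exists by a dimension count goes back to Regev \cite{Reg}. For the link between invariant theory and increasing subsequences see \cite{Rai}. The lower bounds in Section~\ref{sec:lines} use quadratic exponents as in \cite{Str,VC,CGZ}, together with straight lines as unique shortest paths as in \cite{CE}.

\section{Degenerations as tuples of matrices}

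This section fixes notation and collects elementary facts. Throughout, $k\geq1$, $[r]=\{1,\ldots,r\}$, $F=\C((t))$ and $\CO=\C[[t]]$. We write $x\equiv y$ when $x-y\in t\CO$. For a complex vector space $W$ put $W_F=W\otimes F$. Tensor products of $F$-vector spaces are taken over $F$.

\subsection{Border diagonalizations}

\begin{defn}
A \emph{border diagonalization} of $\CA$ of size $r$ and length $k$ consists of elements $X_j^a\in\CA_F$ for $j\in[k]$, $a\in[r]$, and $F$-linear forms $f_b:\CA_F\to F$ for $b\in[r]$, such that
\begin{equation}\label{eq:diag}
f_b\left(X_1^{a_1}\cdots X_k^{a_k}\right)\equiv
\begin{cases}1&\text{if }a_1=\cdots=a_k=b,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{defn}

Such data exist if and only if $q_k(\CA)\geq r$. This is the standard description of degeneration by formal curves; see \cite[Chapter 20]{BCS}, where the argument does not depend on the order of the tensor.

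Let $\rad$ be the radical of $\CA$, let $\CA/\rad\cong\Mat_{n_1}\times\cdots\times\Mat_{n_p}$, and set
\[
w=w(\CA)=n_1+\cdots+n_p.
\]
The block diagonal embedding gives an algebra homomorphism $\rho:\CA\to\Mat_w$ with kernel $\rad$.

\begin{lemma}\label{lem:easy}
We have $q_k(\CA)\geq q_{k+1}(\CA)\geq w(\CA)$.
\end{lemma}

\begin{proof}
In a border diagonalization of length $k+1$, replace the last two families by the single family $X_k^aX_{k+1}^a$. This proves the first inequality. For the second, choose $X_j^a\in\CA$ such that $\rho(X_j^a)$ is the matrix unit $E_{aa}$, and let $f_b(X)=\rho(X)_{bb}$.
\end{proof}

\subsection{Tensor powers}

Fix a border diagonalization of size $r$ and an integer $s\geq 1$. For a word $\ba=(a_1,\ldots,a_s)\in[r]^s$ put
\[
X_j^{\ba}=X_j^{a_1}\otimes\cdots\otimes X_j^{a_s}\in\CA_F^{\otimes s}.
\]
All our upper bounds come from contradicting the next lemma.

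\begin{lemma}\label{lem:coefficient}
Suppose that
\[
\sum_{\ba_1,\ldots,\ba_k\in[r]^s}c(\ba_1,\ldots,\ba_k)\,X_1^{\ba_1}\cdots X_k^{\ba_k}=0
\]
in $\CA_F^{\otimes s}$, with all coefficients in $\CO$. Then $c(\ba,\ldots,\ba)\equiv0$ for every $\ba\in[r]^s$.
\end{lemma}

\begin{proof}
Apply the linear form $f_{a_1}\otimes\cdots\otimes f_{a_s}$. Its value on $X_1^{\ba_1}\cdots X_k^{\ba_k}$ is a product of $s$ expressions of the form \eqref{eq:diag}. This value is congruent to $1$ if $\ba_1=\cdots=\ba_k=\ba$, and to $0$ otherwise.
\end{proof}

\subsection{Line arrangements and lower bounds}\label{sec:lines}

The following construction is not used in the upper bounds. It shows how far they could be improved.

\begin{prop}\label{prop:lines}
Let $\lambda_1,\ldots,\lambda_r$ be distinct affine functions $\Q\to\Q$, and let $\tau_0<\cdots<\tau_k$ be rational numbers. If the functions take at most $n$ distinct values at each $\tau_j$, then $q_k(\Mat_n)\geq r$.
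\end{prop}

\begin{proof}
Choose maps $\iota_j:[r]\to[n]$ such that $\iota_j(a)=\iota_j(b)$ exactly when $\lambda_a(\tau_j)=\lambda_b(\tau_j)$. Let $m_a$ be the slope of $\lambda_a$. Put $\Delta_j=M(\tau_j-\tau_{j-1})$, where $M>0$ is chosen so that all $m_a^2\Delta_j$ are integers. Define
\[
X_j^a=t^{m_a^2\Delta_j}E_{\iota_{j-1}(a),\iota_j(a)},\qquad
f_b(Z)=t^{-m_b^2(\Delta_1+\cdots+\Delta_k)}Z_{\iota_0(b),\iota_k(b)}.
\]
Then $f_b(X_1^{a_1}\cdots X_k^{a_k})$ is zero unless the restrictions of $\lambda_{a_j}$ to $[\tau_{j-1},\tau_j]$ join to a continuous function which agrees with $\lambda_b$ at $\tau_0$ and $\tau_k$. In that case $\sum_j(m_{a_j}-m_b)\Delta_j=0$, so the value is $t$ raised to the power
\[
\sum_j(m_{a_j}^2-m_b^2)\Delta_j=\sum_j(m_{a_j}-m_b)^2\Delta_j\geq0.
\]
The exponent vanishes only if all the slopes equal $m_b$. The continuous function is then $\lambda_b$, and all $a_j$ equal $b$.
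\end{proof}

\begin{example}\label{ex:lines}
Take $\tau_j=j$, and take the affine functions whose values at $0$ and $k$ lie in $[n]$ and are congruent modulo $k$. There are at least $n^2/k$ of them by the Cauchy--Schwarz inequality, and their values at each $\tau_j$ lie in $[n]$. Hence $q_k(\Mat_n)\geq n^2/k$, a bound of the same order as the one in \cite{CGZ}.

Next take $\lambda_a(\tau)=2^a\tau-4^a$ for $a\in[n+1]$. The lines $\lambda_a$ and $\lambda_b$ meet at $\tau=2^a+2^b$, and these $\binom{n+1}2$ numbers are distinct. Hence $q_k(\Mat_n)\geq n+1$ for $k<\binom{n+1}2$.
\end{example}

\section{Identities from the symmetric group}

\subsection{Permutations between the factors}

Let $s\geq2$, let $G$ be the symmetric group on $[s]$, and let $R=\C[G]$. The group $G$ acts on words by $(g\ba)_i=a_{g^{-1}(i)}$. It acts in the same way on the tensor factors of $V^{\otimes s}$, where $V=\C^n$. This gives an algebra homomorphism
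\[
\pi:R\to\End(V^{\otimes s})=\Mat_n^{\otimes s}.
\]
For $\xi\in\End(V^{\otimes s})_F$ write ${}^g\xi=\pi(g)\xi\pi(g)^{-1}$. For matrices $X_j^a$ we then have ${}^g(X_j^{\ba})=X_j^{g\ba}$.

The element $\varepsilon=\sum_g\sgn(g)g$ spans a two-sided ideal of $R$. The operator $\pi(\varepsilon)$ has rank $\binom ns$; in particular it is zero for $s>n$.

Consider the set
\[
H=\{(\sigma_0,\ldots,\sigma_k)\in G^{k+1}\ :\ \sigma_0\sigma_1\cdots\sigma_k=1\}.
\]
We identify $G^k$ with $H$ by sending $g=(g_1,\ldots,g_k)$ to the tuple $\sigma_j=g_j^{-1}g_{j+1}$, with the convention $g_0=g_{k+1}=1$. Functions $\psi:G^k\to\C$ thereby become the elements of the span $\C[H]$ of $H$ in the algebra $R^{\otimes(k+1)}=\C[G^{k+1}]$.

For $\xi=(\xi_1,\ldots,\xi_k)$ with $\xi_j\in\End(V^{\otimes s})_F$, define a linear map $\Phi_\xi$ on $R^{\otimes(k+1)}$ by
\[
\Phi_\xi(u_0\otimes\cdots\otimes u_k)=\pi(u_0)\,\xi_1\,\pi(u_1)\,\xi_2\cdots\xi_k\,\pi(u_k).
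\]
For $\psi\in\C[H]$ this becomes
\begin{equation}\label{eq:Phi}
\Phi_\xi(\psi)=\sum_{g\in G^k}\psi(g)\ {}^{g_1}\xi_1\ {}^{g_2}\xi_2\cdots{}^{g_k}\xi_k.
\end{equation}

\subsection{The dimension count}

The condition defining $H$ costs a single factor $|G|$, whatever the value of $k$. A small saving at each of many positions therefore outweighs it.

\begin{lemma}\label{lem:count}
Let $\CI$ be a two-sided ideal of $R^{\otimes(k+1)}$ of codimension less than $|G|^k$. Then there is $\psi\in\CI\cap\C[H]$ with $\psi(1,\ldots,1)=1$.
\end{lemma}

\begin{proof}
Since $\dim\C[H]=|G|^k$, there is a nonzero $\psi'\in\CI\cap\C[H]$. Choose $g\in G^k$ with $\psi'(g)\neq0$. The map
\[
(\sigma_j)_{0\leq j\leq k}\mapsto(g_j\sigma_jg_{j+1}^{-1})_{0\leq j\leq k}
\]
is a left multiplication followed by a right multiplication in $G^{k+1}$, so its linear extension preserves $\CI$. It permutes $H$, because the product telescopes and $g_0=g_{k+1}=1$. It sends the element of $H$ corresponding to $g$ to $(1,\ldots,1)$. Apply it to $\psi'/\psi'(g)$.
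\end{proof}

\subsection{Two families of identities}

The first identity holds for all inputs.

\begin{prop}\label{prop:first}
Let $s=n+1$ and $k\geq s!\ln s!$. There is $\psi:G^k\to\C$ with $\psi(1,\ldots,1)=1$ such that $\Phi_\xi(\psi)=0$ for all $\xi$.
\end{prop}

\begin{proof}
Let $\CI$ be the kernel of $R^{\otimes(k+1)}\to(R/\C\varepsilon)^{\otimes(k+1)}$. Every $\Phi_\xi$ vanishes on $\CI$, since $\pi(\varepsilon)=0$. The codimension of $\CI$ is
\[
(|G|-1)^{k+1}<|G|^{k+1}e^{-k/|G|}\leq|G|^k,
\]
so Lemma~\ref{lem:count} applies.
\end{proof}

The second identity holds for every $n$, but only for inputs which satisfy a linear condition at enough positions.

\begin{prop}\label{prop:second}
Let $P\subset[k]$ be a set of odd numbers with $|P|\geq s!^2\ln s!$. There is $\psi:G^k\to\C$ with $\psi(1,\ldots,1)=1$ such that $\Phi_\xi(\psi)=0$ whenever
\begin{equation}\label{eq:condition}
\pi(\varepsilon)\,\xi_j\,\pi(\varepsilon)=0\qquad\text{for all }j\in P.
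\end{equation}
\end{prop}

\begin{proof}
Consider the two-sided ideal
\[
\CI=\sum_{j\in P}R^{\otimes(j-1)}\otimes\C(\varepsilon\otimes\varepsilon)\otimes R^{\otimes(k-j)}.
\]
In the $j$-th summand the two copies of $\varepsilon$ occupy the positions $j-1$ and $j$, on either side of $\xi_j$. Hence \eqref{eq:condition} implies that $\Phi_\xi$ vanishes on $\CI$. The pairs $\{j-1,j\}$ for $j\in P$ are disjoint, so the codimension of $\CI$ is
\[
(|G|^2-1)^{|P|}\,|G|^{k+1-2|P|}<|G|^{k+1}e^{-|P|/|G|^2}\leq|G|^k.
\]
Apply Lemma~\ref{lem:count} again.
\end{proof}

\section{The stable border subrank of an algebra}

\subsection{The main statement}

\begin{thm}\label{thm:stable}
Let $w=w(\CA)$, and let $\ell\geq1$ satisfy $\rad^\ell=0$. Put $s=w+1$. Then
\[
q_k(\CA)=w\qquad\text{for all}\quad k\geq\big(s(\ell-1)+1\big)\,\lceil s!\ln s!\rceil .
\]
\end{thm}

\begin{example}
The stable value is $n$ for $\Mat_n$ and for the algebra of upper triangular $n\times n$ matrices. For a commutative algebra it is the number of local summands. For the group algebra of a finite group it is the sum of the degrees of the irreducible characters. Together with Example~\ref{ex:lines}, the theorem shows that the first $k$ with $q_k(\Mat_n)=n$ satisfies
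\[
\binom{n+1}2\leq k\leq\lceil(n+1)!\ln(n+1)!\rceil.
\]
\end{example}

\subsection{Proof of Theorem~\ref{thm:stable}}

Put $h=\lceil s!\ln s!\rceil$ and $m=s(\ell-1)+1$. By Lemma~\ref{lem:easy} it suffices to rule out a border diagonalization of size $s$ and length $mh$. Suppose that one exists, and let $\ba=(1,2,\ldots,s)$.

Take $\psi:G^h\to\C$ from Proposition~\ref{prop:first}, applied with $n=w$ and length $h$. For $i=0,\ldots,m-1$ define
\[
Y_i=\sum_{g\in G^h}\psi(g)\,X_{ih+1}^{g_1\ba}\cdots X_{ih+h}^{g_h\ba}\in\CA_F^{\otimes s}.
\]
By \eqref{eq:Phi} we have $\rho^{\otimes s}(Y_i)=\Phi_\xi(\psi)=0$, where $\xi_j=\rho^{\otimes s}(X_{ih+j}^{\ba})$. Thus $Y_i$ belongs to
\[
\CJ=\ker\rho^{\otimes s}=\sum_{u=1}^s\CA_F^{\otimes(u-1)}\otimes\rad_F\otimes\CA_F^{\otimes(s-u)}.
\]
Expand a product of $m$ elements of $\CJ$ according to this sum. In each term, one of the $s$ tensor positions receives at least $\ell$ factors from $\rad_F$. Hence $\CJ^m=0$, and so
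\[
Y_0Y_1\cdots Y_{m-1}=0.
\]
This is a relation of the kind considered in Lemma~\ref{lem:coefficient}. The letters of $\ba$ are distinct, so $g\ba=\ba$ only for $g=1$. The coefficient of $(\ba,\ldots,\ba)$ is therefore $\psi(1,\ldots,1)^m=1$, a contradiction.\qed

\section{Long products of large matrices}

\subsection{The main statement}

\begin{thm}\label{thm:main}
Let $r=q_k(\Mat_n)$. For every integer $s$ with $2\leq s\leq r$,
\begin{equation}\label{eq:main}
\binom ns^2>\left(1-\frac{2\,s!^2\ln s!}{k}\right)\binom rs.
\end{equation}
\end{thm}

The proof is in Section~\ref{sec:proof}. To see why the inequality is useful, suppose that $r\sim cn^2$ with $c>0$ and $s$ fixed. Then $\binom ns^2/\binom rs$ tends to $1/(s!\,c^s)$, which is small once $s$ is somewhat larger than $e/c$.

\begin{example}
Fix $k$ and let $c=\limsup_{n\to\infty}q_k(\Mat_n)/n^2$. This number is positive by Example~\ref{ex:lines}. Taking $s=4$ in \eqref{eq:main} gives $1/(24c^4)\geq1-3662/k$. For $k\geq11000$ the right hand side exceeds $2/3$, so $c<1/2$. This is already smaller than what \eqref{eq:GR} gives for any $k$.
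\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We need one fact about vectors over $F$. It is essential that the coefficients in it lie in $\CO$.

\begin{lemma}\label{lem:basis}
A finite family of vectors in an $F$-vector space of dimension $d$ has a subfamily of size at most $d$ such that every member of the family is an $\CO$-linear combination of the subfamily.
\end{lemma}

\begin{proof}
Fix coordinates on the span of the family. Among the subfamilies which are bases of this span, choose one whose determinant has the least $t$-adic valuation. By Cramer's rule, the coordinates of every member of the family in this basis have nonnegative valuation.
\end{proof}

Fix a border diagonalization of $\Mat_n$ of size $r$ and length $k$. Let $\CW\subset[r]^s$ be the set of strictly increasing words, so that $|\CW|=\binom rs$. For each odd $j\in[k]$ consider the vectors
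\[
v_{j,\ba}=\pi(\varepsilon)\,X_j^{\ba}\,\pi(\varepsilon),\qquad\ba\in\CW.
\]
They lie in $\pi(\varepsilon)\End(V^{\otimes s})_F\,\pi(\varepsilon)$, a space of dimension $\binom ns^2$. By Lemma~\ref{lem:basis} there is a set $\CB_j\subset\CW$ with $|\CB_j|\leq\binom ns^2$ such that every $v_{j,\ba}$ is an $\CO$-linear combination of the $v_{j,\bb}$ with $\bb\in\CB_j$. For $\ba\in\CW$ put
\[
P(\ba)=\{j\in[k]\ :\ j\text{ is odd and }\ba\notin\CB_j\}.
\]

We claim that
\begin{equation}\label{eq:claim}
|P(\ba)|<s!^2\ln s!\qquad\text{for every }\ba\in\CW.
\end{equation}
Suppose that this fails for some $\ba$. For $j\in P(\ba)$ write $v_{j,\ba}=\sum_{\bb\in\CB_j}c_{j,\bb}v_{j,\bb}$ with $c_{j,\bb}\in\CO$. Define
\[
\xi_j=\begin{cases}
X_j^{\ba}-\sum_{\bb\in\CB_j}c_{j,\bb}X_j^{\bb}&\text{if }j\in P(\ba),\\[2pt]
X_j^{\ba}&\text{if }j\in[k]\setminus P(\ba).
\end{cases}
\]
Then \eqref{eq:condition} holds for $P=P(\ba)$. By Proposition~\ref{prop:second} and \eqref{eq:Phi},
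\begin{equation}\label{eq:relation}
\sum_{g\in G^k}\psi(g)\ {}^{g_1}\xi_1\cdots{}^{g_k}\xi_k=0
\end{equation}
for a function $\psi$ with $\psi(1,\ldots,1)=1$.

Expand \eqref{eq:relation} using ${}^g(X_j^{\bb})=X_j^{g\bb}$. The result is a relation as in Lemma~\ref{lem:coefficient}, with coefficients in $\CO$. If $j\in P(\ba)$ and $\bb\in\CB_j$, then $\bb$ and $\ba$ are different increasing words. They have different sets of letters, so $g\bb\neq\ba$ for all $g\in G$. Moreover $g\ba=\ba$ only for $g=1$. Hence, for every $j$, the word $\ba$ occurs in the expansion of ${}^{g_j}\xi_j$ only when $g_j=1$, and then with coefficient $1$. The coefficient of $(\ba,\ldots,\ba)$ in \eqref{eq:relation} is therefore $1$. This contradicts Lemma~\ref{lem:coefficient} and proves \eqref{eq:claim}.

If $\binom ns^2\geq\binom rs$, then \eqref{eq:main} is clear. Otherwise, count the pairs $(\ba,j)$ with $j\in P(\ba)$ in two ways. There are at least $k/2$ odd numbers in $[k]$, so
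\[
\frac k2\left(\binom rs-\binom ns^2\right)\leq\sum_{j\text{ odd}}|\CW\setminus\CB_j|=\sum_{\ba\in\CW}|P(\ba)|<\binom rs\,s!^2\ln s!.
\]
Rearranging gives \eqref{eq:main}.\qed

\subsection{Explicit bounds}

\begin{cor}\label{cor:explicit}
Let $s\geq2$ and $k\geq s^{2s}$. Then $q_k(\Mat_n)\leq\max\{n,en^2/s\}$ for all $n$. Consequently
\[
q_k(\Mat_n)\leq\max\left\{n,\ (2e+o(1))\,\frac{\ln\ln k}{\ln k}\,n^2\right\},
\]
where $o(1)$ tends to zero as $k\to\infty$, uniformly in $n$.
\end{cor}

\begin{proof}
First we check that $4\,s!^2\ln s!\leq s^{2s}$. For $s=2$ this says $16\ln2\leq16$. For $s\geq3$, the inequality of arithmetic and geometric means gives $s!\leq s^s/2^{s-1}$, and hence
\[
4\,s!^2\ln s!\leq s^{2s}\cdot4^{2-s}s\ln s\leq s^{2s}.
\]

Let $r=q_k(\Mat_n)$, and assume that $r>n$. Put $u=\min\{s,n+1\}$, so that $2\leq u\leq r$ and $k\geq4\,u!^2\ln u!$. Theorem~\ref{thm:main} gives $\binom ru<2\binom nu^2$. This is impossible for $u=n+1$, so $u=s\leq n$. Since $(r-i)/(n-i)\geq r/n$ for $0\leq i<s$, and $s!\geq e(s/e)^s$, we obtain
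\[
\left(\frac rn\right)^s\leq\binom rs\Big/\binom ns<2\binom ns\leq\frac{2n^s}{s!}\leq\left(\frac{en}s\right)^s.
\]
Thus $r<en^2/s$. For the last assertion take $s=\lfloor\ln k/(2\ln\ln k)\rfloor$, which satisfies $s\geq 2$ and $s^{2s}\leq k$ for large $k$.
\end{proof}

Comparing with \eqref{eq:GR} gives the following.

\begin{cor}
The ratio $\GR_k(n)/q_k(\Mat_n)$ tends to infinity as $\min\{n,k\}\to\infty$.
\end{cor}

\begin{remark}
The proofs of Theorems~\ref{thm:stable} and~\ref{thm:main} never divide by $|G|$. They work over any algebraically closed field, with border subrank defined by \eqref{eq:diag}.
\end{remark}

\begin{remark}\label{rem:gap}
We expect the lower bound $n^2/k$ to be closer to the truth than Corollary~\ref{cor:explicit}, but we have no upper bound which decays polynomially in $k$. It also remains open whether $q_k(\Mat_n)$ reaches $n$ at a length $k$ that is polynomial in $n$. Example~\ref{ex:lowest} shows that an identity as in Proposition~\ref{prop:first} cannot prove this.
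\end{remark}

\section{Equations of matrix product states}

We return to the variety $\CM_{n,k}$ of Section~\ref{sec:mps}, and assume that $N>n^2$. Let $D(n,k)$ be the least degree of a nonzero homogeneous polynomial vanishing on $\CM_{n,k}$. The flattening which separates one site from the others has rank at most $n^2$, so its minors give $D(n,k)\leq n^2+1\leq N$. Lemma~\ref{lem:equations} below shows that $D(n,k)$ does not depend on $N$.

\subsection{Reduction to increasing subsequences}

Let $L_s$ be the length of the longest increasing subsequence of a uniformly random permutation of $[s]$, and put
\[
\beta_n(s)=\PP(L_s>n).
\]
By Schur--Weyl duality, the dimension of $\pi(R)$ is the sum of the squared degrees of the irreducible representations of $G$ whose Young diagrams have at most $n$ rows. By Schensted's theorem \cite{Sch}, this sum counts the permutations with no increasing subsequence of length $n+1$. Therefore
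\begin{equation}\label{eq:kernel}
\dim\ker\pi=\beta_n(s)\,s!.
\end{equation}

\begin{lemma}\label{lem:equations}
Let $2\leq s\leq N$. A nonzero form of degree $s$ vanishes on $\CM_{n,k}$ if and only if $\C[H]\cap\ker\pi^{\otimes(k+1)}\neq0$.
\end{lemma}

\begin{proof}
The forms of degree $s$ vanishing on $\CM_{n,k}$ make up a representation of $\GL_N^{k+1}$. Its irreducible constituents are tensor products of duals of Schur modules, indexed by partitions of $s$. Since $s\leq N$, each constituent has a nonzero weight vector in which each of the labels $1,\ldots,s$ occurs exactly once at every site. It is therefore enough to consider forms of this weight. These are the polynomials
\[
p_\psi=\sum_{g\in G^k}\psi(g)\prod_{i=1}^sT_{i,\,g_1^{-1}(i),\ldots,\,g_k^{-1}(i)},\qquad\psi\in\C[H].
\]
The monomials in this sum are distinct, so $p_\psi\neq0$ for $\psi\neq0$.

At the tensor \eqref{eq:mps}, the value of $p_\psi$ is $\tr(\xi_0\Phi_\xi(\psi))$, where $\xi_j=X_j^1\otimes\cdots\otimes X_j^s$. Such products span $\End(V^{\otimes s})$. Hence $p_\psi$ vanishes on $\CM_{n,k}$ exactly when this trace is zero for all $\xi_0,\ldots,\xi_k\in\End(V^{\otimes s})$. As the $\xi_j$ run through the matrix units, these traces are the coordinates of $\pi^{\otimes(k+1)}(\psi)$.
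\end{proof}

\begin{prop}\label{prop:threshold}
Let $2\leq s\leq N$ and $\beta=\beta_n(s)$.
\begin{enumerate}
\item If $(1-\beta)^{k+1}s!<1$, then $D(n,k)\leq s$.
\item If $(k+1)\beta<1$, then $D(n,k)>s$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:kernel}, the codimension of $\ker\pi^{\otimes(k+1)}$ is $((1-\beta)s!)^{k+1}$. The first assertion thus follows from Lemmas~\ref{lem:count} and~\ref{lem:equations}.

For the second, give $\C[G^{k+1}]$ the Hermitian inner product for which the group elements are orthonormal. Let $z\in R$ be the central idempotent generating $\ker\pi$. Taking its trace in the regular representation and using \eqref{eq:kernel}, we see that the coefficient of $1$ in $z$ is $\beta$. Let $\Pi_j$ be multiplication by $z$ in the $j$-th tensor factor. The $\Pi_j$ are commuting orthogonal projections, and
\[
\ker\pi^{\otimes(k+1)}=\ker\prod_{j=0}^k(1-\Pi_j).
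\]
Two distinct elements of $H$ differ in at least two coordinates. So for $\sigma,\sigma'\in H$ the inner product $\langle\Pi_j\sigma,\sigma'\rangle$ is $\beta$ if $\sigma=\sigma'$, and $0$ otherwise. Commuting orthogonal projections satisfy $1-\prod_j(1-\Pi_j)\leq\sum_j\Pi_j$. Hence every $\psi\in\C[H]\cap\ker\pi^{\otimes(k+1)}$ satisfies
\[
\|\psi\|^2\leq\sum_{j=0}^k\langle\Pi_j\psi,\psi\rangle=(k+1)\beta\,\|\psi\|^2,
\]
which forces $\psi=0$. By Lemma~\ref{lem:equations} there is no equation of degree $s$. There is then none of smaller degree, since we could multiply it by a monomial.
\end{proof}

\begin{example}\label{ex:lowest}
We have $\beta_n(s)=0$ for $s\leq n$, and $\beta_n(n+1)=1/(n+1)!$. So $D(n,k)\geq n+1$ always. Equality holds if $k+1\geq(n+1)!\ln(n+1)!$, and fails if $k+1<(n+1)!$. In particular the length required in Proposition~\ref{prop:first} is optimal up to the logarithmic factor.
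\end{example}

\subsection{The asymptotic formula}

For $x\geq2$ define
\[
\Theta(x)=2\cosh^{-1}(x/2)-2\sqrt{1-4/x^2}.
\]
Its derivative is $2\sqrt{x^2-4}/x^2$, and it increases strictly from $\Theta(2)=0$ to infinity. We use two large deviation results, as stated in \cite[Theorems 1 and 2]{DZ}; the explicit rate in the second was found by Sepp\"al\"ainen \cite{Sep}. For $0<y<2$ there is $c_y>0$ such that
\begin{equation}\label{eq:lowertail}
\PP(L_s<y\sqrt s)\leq e^{-c_ys}\qquad\text{for all large }s.
\end{equation}
For $y>2$,
\begin{equation}\label{eq:uppertail}
\lim_{s\to\infty}\frac1{\sqrt s}\ln\PP(L_s\geq y\sqrt s)=-y\,\Theta(y).
\end{equation}

\begin{thm}\label{thm:degree}
Let $n\to\infty$, and let $k=k(n)$ satisfy $k/\ln n\to\infty$ and $(\ln k)/n\to\theta\in[0,\infty)$. Let $x\geq2$ be the solution of $\Theta(x)=\theta$. Then
\[
D(n,k)=\left(\frac1{x^2}+o(1)\right)n^2.
\]
In particular, $D(n,k)=(\frac14+o(1))n^2$ if $k/\ln n\to\infty$ and $\ln k=o(n)$.
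\end{thm}

\begin{proof}
Let $y>x$ and $s=\lfloor n^2/y^2\rfloor$. Then $y\sqrt s\leq n$, so \eqref{eq:uppertail} gives
\[
\beta_n(s)\leq\PP(L_s\geq y\sqrt s)=e^{-(\Theta(y)+o(1))n}.
\]
Since $\Theta(y)>\theta$, we have $(k+1)\beta_n(s)\to0$. By Proposition~\ref{prop:threshold}(2), $D(n,k)>s$ for large $n$.

Now let $1<y<x$ and $s=\lceil(n+1)^2/y^2\rceil$. Then $y\sqrt s\geq n+1$, and $s\leq N$ for large $n$. If $\theta=0$, then $y<2$, and \eqref{eq:lowertail} gives $1-\beta_n(s)\leq e^{-c_ys}$ for large $n$. Hence
\[
(1-\beta_n(s))^{k+1}s!\leq\exp\big(s(\ln s-c_yk)\big)<1
\]
for large $n$, because $k/\ln n\to\infty$. If $\theta>0$, we may assume that $2<y<x$. Then \eqref{eq:uppertail} gives $\beta_n(s)\geq e^{-(\Theta(y)+o(1))n}$ with $\Theta(y)<\theta$. So $(k+1)\beta_n(s)$ grows exponentially in $n$, and
\[
(1-\beta_n(s))^{k+1}s!\leq\exp\big(s\ln s-(k+1)\beta_n(s)\big)<1
\]
for large $n$. In both cases Proposition~\ref{prop:threshold}(1) gives $D(n,k)\leq s$. Letting $y$ tend to $x$ from either side completes the proof.
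\end{proof}

\end{document}
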